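\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\d{\mathrm d}\def\e{\mathrm e}
\def\vv{\varepsilon}\def\B{\mathscr B}\def\div{\operatorname{div}}
\def\<{\langle}\def\>{\rangle}
\title{\bf Optimal Drift Conditions for Heat Kernels of Fractional Diffusion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L^{(\alpha)}$ be the $\alpha$-stable subordination of a diffusion operator on a complete manifold with Gaussian heat kernel and gradient bounds. We prove two-sided and gradient estimates for the heat kernel of $L^{(\alpha)}+\<b,\nabla\cdot\>+c$ in the whole range $0<\alpha<2$. For $\alpha>1$, a forward Kato condition gives the two-sided estimate, and adding a backward one gives the gradient estimate. On $\R^d$ these conditions are necessary and sufficient among conditions on $|b|$, and a finite but large Kato norm does not suffice. For $\alpha\le1$ and symmetric diffusions, both estimates hold along the integral curves of the drift when its modulus of continuity satisfies $\int_0^1\omega(r)r^{\alpha-2}\d r<\infty$, with no curvature assumption. On $\R^d$ this condition is necessary and sufficient among conditions on the modulus.
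\end{abstract}

\section{Introduction}

For $\alpha\in(1,2)$, Bogdan and Jakubowski \cite{BJ} showed that a Kato class drift changes the heat kernel of $\Delta^{\alpha/2}$ on $\R^d$ by a bounded factor in finite time. Jakubowski and Szczypkowski \cite{JS1,JS2} treated time-dependent drifts, assuming an inequality of the type (\ref{key}) below. Wang and Zhang \cite{WZ} passed to subordinated diffusions on manifolds and added a gradient estimate, for $|b|$ and $c$ in a space-time class $\mathbb K_\alpha^{1,1}$. For $\alpha\le1$ the drift is no longer of lower order. There the estimates for general drifts known to us are Euclidean and require H\"older continuity of order $\beta>1-\alpha$: see Xie and Zhang \cite{XZ} for $\alpha=1$, Knopova and Kulik \cite{KK}, Kulik \cite{K}, and Menozzi and Zhang \cite{MZ}, who prove both two-sided and gradient bounds. We extend the main theorem of \cite{WZ} to all $\alpha\in(0,2)$, under conditions on the drift that we show to be optimal.

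Let $M$ be a complete connected Riemannian manifold with distance $\rho$ and reference measure $\mu$, and put $v(x,r)=\mu(B(x,r))$. Let $L$ be an elliptic operator whose sub-Markov semigroup $P_t$ has a density $p$, with $p$ and $\nabla_xp$ continuous. We assume throughout that, for all $r,t>0$ and $x,y\in M$,
\begin{equation}\tag{H}
\begin{gathered}
v(x,2r)\le Cv(x,r),\qquad p(t,x,y)\ge\frac{\e^{-C\rho(x,y)^2/t}}{Cv(x,\sqrt t)},\\
p(t,x,y)+\sqrt t\,|\nabla_xp(t,x,y)|\le\frac{C\e^{-\rho(x,y)^2/(Ct)}}{v(x,\sqrt t)}.
\end{gathered}
\end{equation}
The hypotheses of \cite{WZ} are the special case $v(x,r)\asymp(r^2\wedge\mu(M))^{d/2}$. Let $\mu_t$ be the law on $(0,\infty)$ with Laplace transform $\e^{-t\lambda^{\alpha/2}}$. Write $S_t=\int P_s\,\mu_t(\d s)$, with generator $L^{(\alpha)}$ and density $q(t,x,y)$. By Proposition \ref{P1},
\begin{equation}\label{q}
q(t,x,y)\asymp\frac{t}{D^\alpha v(x,D)},\qquad D=D(t,x,y):=t^{1/\alpha}+\rho(x,y).
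\end{equation}

Let $b$ be a Borel vector field and $c$ a Borel function on $\R\times M$, and put $\B_r=\<b(r,\cdot),\nabla\cdot\>+c(r,\cdot)$. A Borel function $k(t,x;s,y)$, $0<t-s\le\vv$, is a \emph{heat kernel} of $L^{(\alpha)}+\B$ if the operators $K_{t,s}f=\int k(t,\cdot;s,y)f(y)\mu(\d y)$ are uniformly bounded in the supremum norm and
\begin{equation}\label{def}
K_{t,s}f=S_{t-s}f+\int_s^tK_{t,r}\B_rS_{r-s}f\,\d r,\qquad f\in C_b^1(M).
\end{equation}
Uniqueness is understood up to null sets in $y$. We regard $q$ as the kernel $q(t-s,x,y)$ and write
$$(A_1\otimes A_2)(t,x;s,y)=\int_s^t\!\!\int_MA_1(t,x;r,z)A_2(r,z;s,y)\,\mu(\d z)\d r.$$
For $F\ge0$ define, with suprema over $(t,x)\in\R\times M$,
\begin{align*}
N_F^+(\vv)&=\sup\int_0^\vv\!\!\int_M|\nabla_zq(u,z,x)|F(t+u,z)\,\mu(\d z)\d u,\\
N_F^-(\vv)&=\sup\int_0^\vv\!\!\int_M|\nabla_xq(u,x,z)|F(t-u,z)\,\mu(\d z)\d u,\\
N_F^0(\vv)&=\sup_{\sigma\le\vv}\sup\sigma^{-1/\alpha}\int_0^\sigma\!\!\int_Mq(u,x,z)F(t-u,z)\,\mu(\d z)\d u,\\
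N_F(\vv)&=\sup\int_0^\vv\!\!\int_Mq(u,x,z)\{F(t+u,z)+F(t-u,z)\}\,\mu(\d z)\d u.
\end{align*}

\begin{thm}\label{T1}
Let $1<\alpha<2$, $\eta=N^+_{|b|}+N^0_{|b|}+N_{|c|}$ and $\tilde\eta=\eta+N^-_{|b|+|c|}$. There are $\eta_0,C>0$, depending only on $\alpha$ and {\rm(H)}, such that the following hold.
\begin{enumerate}
\item[$(1)$] If $\eta(\vv)\le\eta_0$, there is a unique heat kernel on $t-s\le\vv$ with $|k|/q$ bounded. It satisfies $K_{t,s}=K_{t,r}K_{r,s}$ and
$$|k/q-1|\le C\eta(t-s)\le\tfrac12.$$
It is continuous if $\eta(0+)=0$.
\item[$(2)$] If $\tilde\eta(0+)=0$, then for small $t-s$ the kernel is $C^1$ in $x$, solves $k=q+q\otimes\B k$, and
$$|\nabla_x(k-q)|\le C\tilde\eta(t-s)\frac{q}{1\wedge D}.$$
If $c=0$, then $1\wedge D$ can be replaced by $D$.
\end{enumerate}
\end{thm}

Since $|\nabla q(u,\cdot,\cdot)|\le Cu^{-1/\alpha}q$, the condition $|b|,c\in\mathbb K_\alpha^{1,1}$ implies $\tilde\eta(0+)=0$. Thus Theorem \ref{T1} gives the estimates of \cite[Theorem 1.1]{WZ} under weaker assumptions, and with a sharper gradient bound. The condition on $c$ in (1) is the parabolic Kato condition of \cite{BHJ}.

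The Kato class is often described as essentially the largest class for such estimates; see e.g.\ \cite{KY}. Particular drifts can escape it through cancellations \cite{J}, so a converse has to concern all drifts of a given size.

\begin{thm}\label{T2}
Let $L=\Delta$ on $\R^d$, $1<\alpha<2$, $c=0$, and let $F\ge0$ be Borel. Taking suprema over $x,y$, over $t-s\le\vv$, and over all bounded $b$ with $|b|\le F$, put
$$E_0(\vv)=\sup|k/q-1|,\qquad E_1(\vv)=\sup D|\nabla_x(k-q)|/q.$$
\begin{enumerate}
\item[$(1)$] $E_0(0+)=0$ if and only if $N_F^+(0+)=0$.
\item[$(2)$] $(E_0+E_1)(0+)=0$ if and only if $(N_F^++N_F^-)(0+)=0$.
\item[$(3)$] For $k\asymp q$ to hold for small $t-s$, uniformly in these $b$, it is sufficient that $N_F^+(0+)$ be small, and necessary that it be finite. Finiteness is not sufficient, even if $N_F^-(0+)$ is finite too.
\end{enumerate}
\end{thm}

For $\alpha\le1$ we take
\begin{equation}\label{sym}
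L=\Delta+\<\nabla\Psi,\nabla\cdot\>,\qquad\mu=\e^\Psi\mathrm{vol},\qquad\Psi\in C^2(M).
\end{equation}
For a $C^1$ vector field $V$ put $\div_\mu V=\div V+\<V,\nabla\Psi\>$ and $\|V\|_*=\|\nabla V\|_\infty+\|\div_\mu V\|_\infty$. Let $\omega>0$ be concave and nondecreasing on $(0,\infty)$. We say that $(b,c)$ \emph{has modulus} $\omega$ if for each $r\in(0,1]$ there are a Borel vector field $V$ and a Borel function $U$, both $C^1$ in $x$, such that for all times
\begin{equation}\label{mod}
\|b-V\|_\infty+\|c-U\|_\infty+r\big(\|V\|_*+\|U\|_{C_b^1}\big)\le\omega(r).
\end{equation}
For bounded $b,c$ on $\R^d$ with $\Psi=0$, or on a compact manifold, mollification shows that the usual spatial modulus of continuity qualifies, up to a constant factor and an added multiple of $r$. Set
$$g(u)=\frac{\omega(u^{1/\alpha})}{u^{1/\alpha}},\qquad\Omega(\vv)=\int_0^\vv g(u)\d u=\alpha\int_0^{\vv^{1/\alpha}}\frac{\omega(r)}{r^{2-\alpha}}\d r.$$

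\begin{thm}\label{T3}
Let $0<\alpha\le1$ and assume $(\ref{sym})$. Let $b,c$ be bounded, with a modulus $\omega$ such that $\Omega(1)<\infty$. There are $\vv,C>0$, depending only on $\alpha$, $\omega$ and {\rm(H)}, such that $L^{(\alpha)}+\B$ has a unique heat kernel on $t-s\le\vv$. It is continuous and satisfies $K_{t,s}=K_{t,r}K_{r,s}$. For every solution of $\dot\gamma_r=-b(r,\gamma_r)$ with $\gamma_s=y$,
\begin{equation}\label{A1}
\Big|\frac{k(t,x;s,y)}{q(t-s,x,\gamma_t)}-1\Big|\le C\Omega(t-s)\le\frac12.
\end{equation}
Moreover, $k$ is $C^1$ in $x$, is a mild solution of $\partial_tu=(L^{(\alpha)}+\B_t)u$ from every time $r>s$ on, and
\begin{equation}\label{A2}
|\nabla_xk(t,x;s,y)|\le C(t-s)^{-1/\alpha}k(t,x;s,y).
\end{equation}
\end{thm}

\begin{thm}\label{T4}
Let $L=\Delta$ on $\R^d$, $0<\alpha\le1$ and $c=0$. Suppose that $\omega$ is bounded, $\omega(0+)=0$ and $\Omega(1)=\infty$. Then there is a bounded time-independent $b$ with $|b(x)-b(y)|\le\omega(|x-y|)$ for which no heat kernel satisfies $k\asymp q(t-s,x,\gamma_t)$ for small $t-s$.
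\end{thm}

As usual, composition extends the kernels of Theorems \ref{T1} and \ref{T3} to all $s<t$. The two-sided bounds, and (\ref{A2}) where the gradient is estimated, then hold on bounded time intervals with larger constants.

To our knowledge, Theorem \ref{T3} is new on manifolds even for Lipschitz drifts, and new on $\R^d$ below the H\"older scale. The parametrix along a regularized flow is taken from \cite{KK,K,MZ}, and working in a frame that moves with the drift is an idea used by Silvestre \cite{S}. Our additions are a commutator bound that follows from (H) alone and replaces translation invariance, and a dyadic identity that reaches the Dini endpoint without Hessian bounds. We do not treat nonsymmetric $L$ when $\alpha\le1$, nor the unbounded drifts and multiplicative noise allowed in \cite{MZ}. The converse statements are proved on $\R^d$ only.

Section 2 contains estimates for $q$ and for commutators. The theorems are proved in Section 3 and illustrated in Section 4.

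\section{Some preliminaries}

We write $\lesssim$ and $\asymp$ for bounds up to constants. By (H), any Gaussian bound $v(x,\sqrt t)^{-1}\e^{-\rho^2/(Ct)}$ is $\lesssim p(At,x,y)$ for some constant $A$. The value of $A$ may increase from line to line.

\begin{prp}\label{P1}
For $0<\alpha<2$, $(\ref{q})$ holds. Moreover, for $\kappa\ge0$ and $0\le\beta<\alpha$,
\begin{gather}
\int_0^\infty s^{-\kappa/2}p(As,x,y)\mu_t(\d s)\lesssim\frac q{D^\kappa},\qquad|\nabla_xq|\lesssim\frac qD,\label{sub}\\
\int_Mq(t,x,y)D(t,x,y)^\beta\mu(\d y)\lesssim t^{\beta/\alpha}.\label{mom}
\end{gather}
\end{prp}

\begin{proof}
The density of $\mu_t$ is $\lesssim ts^{-1-\alpha/2}\exp(-ts^{-\alpha/2})$, and it is $\gtrsim ts^{-1-\alpha/2}$ for $s\ge t^{2/\alpha}$; see \cite{BSS}. By doubling, for every $N$,
$$\exp(-ts^{-\alpha/2})\,p(As,x,y)\lesssim v(x,D)^{-1}(1+D^2/s)^{-N}.$$
Hence the integral in (\ref{sub}) is $\lesssim tD^{-\alpha-\kappa}v(x,D)^{-1}$. Integrating only over $s\in[D^2,2D^2]$ gives the lower bound in (\ref{q}). The gradient bound is the case $\kappa=1$, and (\ref{mom}) follows by summing over dyadic annuli.
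\end{proof}

In particular $q(t,x,y)\asymp q(t,y,x)$. Also, $q$ changes by a bounded factor if $t$ does, or if $x$ and $y$ move by $O(t^{1/\alpha})$.

In the rest of this section we assume $\alpha\le1$ and (\ref{sym}), and we fix $\kappa\in(1-\alpha,1)$. A vector field $V$ is identified with the operator $\<V,\nabla\cdot\>$. Integration by parts against cutoff functions, using (H), gives $P_t1=1$. So constants can be subtracted under $\nabla S_t$, and (\ref{sub}) gives
\begin{equation}\label{lip}
\|\nabla S_tf\|_\infty\lesssim\|\nabla f\|_\infty,\qquad\|\nabla S_tf\|_\infty\lesssim t^{(\kappa-1)/\alpha}\|f\|_{C_b^\kappa}.
\end{equation}
An integral operator $R$ is called \emph{$\sigma$-regular} if $R1$ is constant and its kernel satisfies $|R(x,y)|\lesssim q(\sigma,x,y)$ and
\begin{equation}\label{reg}
|R(x,y)-R(x',y)|\lesssim\sum_{w\in\{x,x'\}}\Big(1\wedge\frac{\rho(x,x')}{D(\sigma,w,y)}\Big)^\kappa q(\sigma,w,y).
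\end{equation}

\begin{prp}\label{P2}
$S_\sigma$ is $\sigma$-regular. If $V$ is bounded and $C^1$, then $[S_\sigma,V]=S_\sigma V-VS_\sigma$ is $\|V\|_*$ times a $\sigma$-regular operator. The constants do not depend on $V$ or $\sigma$.
\end{prp}

\begin{proof}
By symmetry and the semigroup property,
$$\partial_tp(t,x,y)=-\int_M\<\nabla_zp(t/2,x,z),\nabla_zp(t/2,z,y)\>\mu(\d z).$$
Thus each of the functions $f=p,\ \sqrt t\,\nabla_yp,\ t\partial_tp$ satisfies $|f|\lesssim p(At,x,y)$. Splitting off a factor $P_{t/2}$ gives $|\nabla_xf|\lesssim t^{-1/2}p(At,x,y)$. Consequently
\begin{equation}\label{hol}
|f(t,x,y)-f(t,x',y)|\lesssim\Big(1\wedge\frac{\rho(x,x')}{\sqrt t}\Big)^\kappa\sum_{w\in\{x,x'\}}p(At,w,y).
\end{equation}
With (\ref{sub}), this proves the first claim.

Fix $s,x,y$. For $0<a<s$ put $f_1=p(a,x,\cdot)$, $f_2=p(s-a,\cdot,y)$ and $I(a)=\int f_1Vf_2\,\d\mu$. The kernel of $[P_s,V]$ is $I(s-)-I(0+)$, and
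$$I'(a)=\int\big\{Lf_1\,Vf_2+Lf_2\,Vf_1+(\div_\mu V)f_1Lf_2\big\}\d\mu.$$
Put $H(X,Y)=\<\nabla_XV,Y\>+\<\nabla_YV,X\>-(\div_\mu V)\<X,Y\>$. The classical Rellich identity reads
\begin{multline*}
Lf_1\,Vf_2+Lf_2\,Vf_1+H(\nabla f_1,\nabla f_2)\\
=\div_\mu\big\{(Vf_2)\nabla f_1+(Vf_1)\nabla f_2-\<\nabla f_1,\nabla f_2\>V\big\}.
\end{multline*}
The left side and the vector field on the right are integrable. Since $M$ is complete, the integral of the divergence vanishes. For $a>s/2$ we also use $f_1Lf_2=f_2Lf_1-\partial_a(f_1f_2)$. The kernel of $[P_s,V]$ therefore equals
\begin{align*}
&-\int_0^s\!\!\int H(\nabla f_1,\nabla f_2)\,\d\mu\,\d a+\int_0^{s/2}\!\!\int(\div_\mu V)f_1Lf_2\,\d\mu\,\d a\\
&+\int_{s/2}^s\!\int(\div_\mu V)f_2Lf_1\,\d\mu\,\d a+\int(\div_\mu V)f_1f_2\,\d\mu\Big|_{a=s/2}-p(s,x,y)\div_\mu V(y).
\end{align*}
Each term is $\lesssim\|V\|_*p(As,x,y)$, by the Chapman--Kolmogorov equation and $\int_0^s(a(s-a))^{-1/2}\d a=\pi$. The variable $x$ enters the integrals only through $f_1$. We apply (\ref{hol}) to $f_1$, $\nabla f_1$ and $Lf_1$, and use
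$$\int_0^sa^{-(1+\kappa)/2}(s-a)^{-1/2}\d a\lesssim s^{-\kappa/2}.$$
This shows that the kernel satisfies (\ref{hol}) at $t=s$, with the extra factor $\|V\|_*$. Now integrate against $\mu_\sigma(\d s)$ and use (\ref{sub}). Finally, $[S_\sigma,V]1=0$.
\end{proof}

The kernel of $[S_\sigma,V]$ is $-V_xq-V_yq-q\div_\mu V(y)$, so it is continuous in $(\sigma,x,y)$.

Next let $V$ be bounded, Borel in time and $C^1$ in space, with $\int_s^t\|V_r\|_*\d r\lesssim1$. Let $\theta_{t,s}$ be the flow of $-V$, and put $T_{t,s}f=f\circ\theta_{t,s}^{-1}$. We call such a $T_{t,s}$ a \emph{transport}. For $f\in C_b^1$,
$$T_{t,s}f=f+\int_s^tV_rT_{r,s}f\,\d r=f+\int_s^tT_{t,r}V_rf\,\d r.$$
The map $\theta=\theta_{t,s}$ is bi-Lipschitz, and its Jacobian with respect to $\mu$ is $J=\exp(-\int_s^t\div_\mu V_r(\theta_{r,s})\d r)\asymp1$. Hence $q(u,\theta x,\theta y)\asymp q(u,x,y)$. Differentiating $r\mapsto\theta_{t,r}\gamma_r$ gives, for every Lipschitz curve $\gamma$,
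\begin{equation}\label{flow}
\rho(\theta_{t,s}\gamma_s,\gamma_t)\lesssim\int_s^t|\dot\gamma_r+V_r(\gamma_r)|\,\d r.
\end{equation}

We call $W$ a \emph{$\tau$-weight} if $W\asymp S_{\tau^\alpha}w$ for some bounded $w\ge0$. Then $W(x)\asymp W(x')$ when $\rho(x,x')\lesssim\tau$, and $S_\sigma W\lesssim W$ for $\sigma\le\tau^\alpha$. Transports map $\tau$-weights to $\tau$-weights.

\begin{prp}\label{P3}
Let $R$ be $\sigma'$-regular.
\begin{enumerate}
\item[$(1)$] $\|Rf\|_{C_b^\kappa}\lesssim\|f\|_{C_b^\kappa}$.
\item[$(2)$] Let $\sigma'\le\sigma\le\tau^\alpha$, let $W$ be a $\tau$-weight, and let $T$ be a transport. If $|f|+\tau|\nabla f|\le W$, then $\tau|\nabla S_\sigma TRf|\lesssim TW$.
\end{enumerate}
\end{prp}

\begin{proof}
Write $\rho=\rho(x,x')$ and $D_w=D(\sigma',w,y)$. Since $R1$ is constant,
$$Rf(x)-Rf(x')=\int\{R(x,y)-R(x',y)\}\{f(y)-f(x)\}\mu(\d y).$$
In the term of (\ref{reg}) indexed by $w$ we use
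$$|f(y)-f(x)|\le|f(y)-f(w)|+|f(x')-f(x)|.$$
For (1), the right side is at most $\|f\|_{C_b^\kappa}(D_w^\kappa+\rho^\kappa)$, which suffices.

For (2), let $\ell=\sigma^{1/\alpha}$ and $\rho\lesssim\tau$. We have $|f(x')-f(x)|\lesssim W(x)\rho/\tau$ and
$$(\rho/D_w)^\kappa|f(y)-f(w)|\lesssim(\rho/\tau)^\kappa(1\wedge D_w/\tau)^{1-\kappa}\{W(w)+W(y)\}.$$
Integrate this against $q(\sigma',w,y)$. On $\rho(w,y)\le\tau$ use (\ref{mom}) with $\beta=1-\kappa<\alpha$. Elsewhere use $q(\sigma',w,y)\lesssim(\ell/\tau)^\alpha q(\tau^\alpha,w,y)$. The result is
$$|Rf(x)-Rf(x')|\lesssim\tau^{-1}W(x)(\rho+\rho^\kappa\ell^{1-\kappa}).$$
Also $|Rf|\lesssim W$. Both bounds pass to $\tilde f=TRf$, with the weight $TW$. Finally,
$$|\nabla S_\sigma\tilde f(x)|\lesssim\int\frac{q(\sigma,x,y)}{D(\sigma,x,y)}|\tilde f(y)-\tilde f(x)|\,\mu(\d y).$$
Use the first bound where $\rho(x,y)\le\tau$, noting that $\rho+\rho^\kappa\ell^{1-\kappa}\le2D$. Use the second bound elsewhere.
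\end{proof}

\begin{prp}\label{P4}
Let $\varphi_r=S_{r-s}\varphi_s+\int_s^rS_{r-r'}h_{r'}\d r'$ on $[s,t]$, with $h$ bounded and $\varphi_r$ bounded in $C_b^1$. If $V$ is bounded and $\sup_r\|V_r\|_*<\infty$, then
\begin{equation}\label{left}
\varphi_t=T_{t,s}S_{t-s}\varphi_s+\int_s^tT_{t,r}\big\{[S_{t-r},V_r]\varphi_r+S_{t-r}(h_r-V_r\varphi_r)\big\}\d r.
\end{equation}
\end{prp}

\begin{proof}
The map $r\mapsto S_{t-r}\varphi_r$ is locally Lipschitz from $[s,t)$ to $C_b^1$, with derivative $S_{t-r}h_r$. So $T_{t,r}S_{t-r}\varphi_r$ has derivative $T_{t,r}(S_{t-r}h_r-V_rS_{t-r}\varphi_r)$, which is the integrand. It tends to $\varphi_t$ as $r\uparrow t$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\Phi(r,z;s,y)=\B_rq(r-s,\cdot,y)(z)$, $\Theta_0=q$ and $\Theta_n=q\otimes\Phi^{\otimes n}$. Below, $q,D$ without arguments are evaluated at $(t-s,x,y)$, and $\eta,\tilde\eta$ at $t-s$. By Fubini's theorem,
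\begin{equation}\label{L1}
\int_s^t\!\!\int_M|\Phi^{\otimes n}(r,z;s,y)|\,\mu(\d z)\d r\le(C\eta)^n.
\end{equation}

(a) \emph{Construction.} We use the splitting behind the 3P inequality of \cite{BJ}. Since $D\le D(t-r,x,z)+D(r-s,z,y)$, the set $(s,t)\times M$ is covered by the sets $\Gamma_1$ and $\Gamma_2$ on which the first, respectively the second, summand is at least $D/2$. By Proposition \ref{P1},
\begin{align*}
q(t-r,x,z)+D|\nabla_xq(t-r,x,z)|&\lesssim q\quad\text{on }\Gamma_1,\\
q(r-s,z,y)+D|\nabla_zq(r-s,z,y)|&\lesssim q\quad\text{on }\Gamma_2.
\end{align*}
Using (\ref{L1}) on $\Gamma_1$, and $D\ge(t-s)^{1/\alpha}$ on $\Gamma_2$, we get
\begin{equation}\label{key}
q\otimes|\Phi|\lesssim\eta q+q\int_s^t\!\!\int q(t-r,x,z)\Big(\frac{|b|}D+|c|\Big)(r,z)\,\mu(\d z)\d r\lesssim\eta q.
\end{equation}
Hence $|\Theta_n|\le(C\eta)^nq$. For small $\eta_0$, the sum $k=\sum_n\Theta_n$ satisfies the bound in (1) and $k=q+k\otimes\Phi$, which gives (\ref{def}). The difference $w$ of two heat kernels dominated by $q$ solves $w=w\otimes\Phi$ for a.e.\ $y$. It vanishes by iterating (\ref{key}).

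(b) \emph{Composition.} Fix $r$, and replace $K_{t,s}$ by $K_{t,r}K_{r,s}$ whenever $s<r<t$. Applying (\ref{def}) on $[s,r]$ to $f$, and on $[r,t]$ to $S_{r-s}f$, shows that the new family is again a heat kernel. By uniqueness it equals the old one.

(c) \emph{Continuity.} Let $\eta(0+)=0$. In $\Theta_n=\Theta_{n-1}\otimes\Phi$, the times $r$ within $\delta$ of $s$ or $t$ contribute $O(\eta(2\delta))$, locally uniformly in $(t,x;s,y)$. For the other times the integrand is locally dominated by a multiple of $q(t-r,x,z)(|b|+|c|)(r,z)$. By induction every $\Theta_n$ is continuous, and so is $k$.

(d) \emph{Gradient.} Let $D'=1\wedge D$, or $D'=D$ if $c=0$. Suppose that $\Theta_{n-1}$ is $C^1$ in $x$, that $|\nabla\Theta_{n-1}|\le m_{n-1}q/D'$, and that $\B\Theta_{n-1}=\Phi^{\otimes n}$. This holds for $n=1$. On $\Gamma_2$ we then have
$$|\Phi^{\otimes n}(r,z;s,y)|\lesssim\big\{m_{n-1}|b(r,z)|/D'+(C\eta)^{n-1}|c(r,z)|\big\}q.$$
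Together with (\ref{L1}) on $\Gamma_1$, this gives $|\nabla q|\otimes|\Phi^{\otimes n}|\le m_nq/D'$ with
$$m_n\lesssim(C\eta)^n+\tilde\eta\{m_{n-1}+(C\eta)^{n-1}\}.$$
The times $r>t-\delta$ contribute $O(\tilde\eta(\delta))$ to this integral, uniformly in $x$. So $\Theta_n$ is $C^1$, $\nabla\Theta_n=\nabla q\otimes\Phi^{\otimes n}$, and $\B\Theta_n=\Phi^{\otimes(n+1)}$. By induction $m_n\le(C'\tilde\eta)^n$ for $n\ge1$. Summing over $n$ proves (2).
\end{proof}

For bounded $b$ on $\R^d$ and $c=0$, the series above converges for all $s<t$. Indeed, with $\beta=1-1/\alpha$, induction gives
$$|\nabla\Theta_n|\le C^{n+1}\|b\|_\infty^n\frac{(t-s)^{(n+1)\beta-1}}{\Gamma((n+1)\beta)}\,q.$$
So both $k=q+k\otimes\Phi$ and $k=q+q\otimes\B k$ hold, and $K_{t,s}1=1$. We write $K^b$ to show the drift. For smooth $b$, It\^o's formula and uniqueness give $K^b_{t,s}f(x)=\mathbb Ef(X_{t-s})$, where
$$\d X_u=b(t-u,X_u)\d u+\d Z_u,\qquad X_0=x,$$
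and $Z$ is the isotropic stable process. When $d=1$, pathwise comparison shows that, for nondecreasing $f$, the function $K^b_{t,s}f$ is nondecreasing in $x$ and in $b$.

The counterexample in Theorem \ref{T2}(3) is a reiterated homogenization. A thin moving bump of drift sweeps up mass, so it transports much more than its integral suggests. Let $\mathscr A$ be the set of nonnegative functions in $C_c^\infty((0,1)\times\R)$, and put
$$\zeta(u,z)=\frac{|u|}{(|u|^{1/\alpha}+|z|)^{2+\alpha}},\qquad\mathscr N(b)=\sup_{t,x}\iint\zeta(r-t,z-x)b(r,z)\,\d z\d r.$$

\begin{lem}\label{L}
Let $d=1$ and $1<\alpha<2$. There is $\Lambda<\infty$ with the following property. For every $\bar b\in\mathscr A$, every $\delta>0$ and every $f$ with $0\le f'\in C_c^\infty(\R)$, there is $b\in\mathscr A$ such that
$$\mathscr N(b)\le\Lambda+\tfrac12\mathscr N(\bar b),\qquad K^b_{1,0}f\ge K^{\bar b}_{1,0}f-\delta.$$
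\end{lem}

\begin{proof}
(a) \emph{The bump.} Take $0\le a_0\in C_c^\infty((0,1)^2)$ with $a_0(u,u)=1$ for $\frac18\le u\le\frac78$ and $\iint a_0\le\frac1{20}$. A solution of $\dot x=a_0(u,x)$ starting in $[\frac18,\frac38]$ cannot be overtaken by the solution $x=u$. So it moves by at least $\frac12$. Put $a(r,x)=\lambda a_0(\lambda(1-r),x)$, and let $\phi=\int_0^1K^a_{1,r}a(r,\cdot)\,\d r\ge0$ be the expected displacement due to the drift $a$. As $\lambda\to\infty$, the noise during the time $1/\lambda$ tends to zero. By Fatou's lemma we can fix $\lambda$ such that
$$m:=\int_0^1\phi(x)\d x\ge\tfrac1{10}\ge2\iint a.$$

(b) \emph{The drift.} We may assume $\bar b\ne0$. Let $h=1/n$ and $\ell=h\|\bar b\|_\infty/m$, so that $\ell^\alpha=o(h)$ as $n\to\infty$. For $0\le j<n$, let $x_{j1}<x_{j2}<\cdots$ be the first points at which $h\int_{-\infty}^x\bar b(jh,z)\d z$ reaches $m\ell^2,2m\ell^2,\dots$. They are finitely many and at least $\ell$ apart. Define
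$$b=\sum_{j,i}a_{ji},\qquad a_{ji}(r,x)=\ell^{1-\alpha}a\Big(\frac{r-jh}{\ell^\alpha},\frac{x-x_{ji}}\ell\Big).$$

(c) \emph{Its effect.} The functions $G=K^{\bar b}_{jh,0}f$ are nondecreasing and uniformly bounded in $C_b^3$. Dynkin's formula and scaling give
$$K^{a_{ji}}_{jh+\ell^\alpha,jh}G(x)=G(x)+\ell\,G'(x_{ji})\,\phi\Big(\frac{x-x_{ji}}\ell\Big)+O(\ell^\alpha).$$
Compare $b$ with $a_{ji}$ for $x\in[x_{ji},x_{ji}+\ell]$, and with $0$ for $x$ outside these intervals. This yields
$$K^b_{jh+\ell^\alpha,jh}G\ge G+G'\beta_j-O(\ell^\alpha),\qquad\beta_j(x)=\ell\sum_i(\phi1_{[0,1]})\Big(\frac{x-x_{ji}}\ell\Big).$$
The primitives of $\beta_j$ and $h\bar b(jh,\cdot)$ differ by $O(\ell^2)$. An integration by parts therefore gives
$$S_{h-\ell^\alpha}\big(G'\{\beta_j-h\bar b(jh,\cdot)\}\big)=O(\ell^2h^{-1/\alpha})=o(h).$$
As $b=0$ for the rest of the time step, we obtain, uniformly in $j$ and $x$,
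$$K^b_{(j+1)h,jh}G\ge G+h\{L^{(\alpha)}G+\bar b(jh,\cdot)G'\}-o(h)=K^{\bar b}_{(j+1)h,0}f-o(h).$$
These operators are Markov, so iteration gives $K^b_{1,0}f\ge K^{\bar b}_{1,0}f-o(1)$.

(d) \emph{Its norm.} We have $\int\zeta(u,z)\d z=C|u|^{-1/\alpha}$. The at most three time intervals $[jh,jh+\ell^\alpha]$ within distance $h$ of $t$ thus contribute at most $C\|a\|_\infty$ to the integral defining $\mathscr N(b)$. The others within distance $2u_0$ of $t$ contribute at most
$$C\|a\|_\infty\ell\sum_{1\le j\le2u_0/h+1}(jh)^{-1/\alpha}\le C(\bar b)\,u_0^{1-1/\alpha}\qquad(h\le u_0).$$
Fix $u_0$ so that this is at most $\frac12$. For $|r-t|\ge u_0$ the kernels $\zeta(r-t,z-x)$ are uniformly bounded and Lipschitz. Also, $b$ converges weakly to $(m^{-1}\iint a)\bar b\le\bar b/2$, with supports in a fixed compact set. So the remaining part is at most $\frac12\mathscr N(\bar b)+o(1)$, uniformly in $(t,x)$. Take $\Lambda=C\|a\|_\infty+1$.
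\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) \emph{Sufficiency.} By Theorem \ref{T1} it is enough to show that $N_F^0(\vv)\lesssim N_F^+(2\vv)$. Let $\sigma=\ell^\alpha\le\vv$. By scaling, $\int_{B(x,2\ell)}|\nabla_zq(u,z,y)|\d y\gtrsim1/\ell$ for $z\in B(x,\ell)$ and $u\in[\sigma,2\sigma]$. Integrating the definition of $N_F^+$ over the base points $(t-2\sigma,y)$, $y\in B(x,2\ell)$, gives
$$\int_{t-\sigma}^t\int_{B(x,\ell)}F\lesssim\ell^{d+1}N_F^+(2\vv).$$
Covering $\R^d$ by such balls, we get
$$\int_{\sigma/2}^\sigma\int q(u,x,z)F(t-u,z)\,\d z\d u\lesssim\ell N_F^+(2\vv).$$
Summing over $\sigma,\sigma/2,\dots$ proves the claim.

(b) \emph{Necessity of the forward condition.} Suppose that $A^{-1}\le k/q\le A$ for $t-s\le\vv$ and all admissible $b$. Fix $(s,y)$. Let $b(r,z)$ have length $F\wedge n$ and the direction of $\nabla_zq(r-s,z,y)$. Then $\Phi(\cdot;s,y)\ge0$, so at $(s,y)$
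$$A^{-1}q\otimes\Phi\le k\otimes\Phi=k-q\le(A-1)q.$$
Take $t=s+\vv$, integrate in $x$, and let $n\to\infty$. This gives $N_F^+(\vv)\le A(A-1)$, which proves the necessity in (1) and (3).

(c) \emph{Necessity of the backward condition.} Suppose that $E_1=E_1(\vv)<1$. Fix $(t,x)$ and $i\le d$, and put $s=t-\vv$. Choose
$$b(r,z)=(F\wedge n)(r,z)\operatorname{sgn}(\partial_{x_i}q(t-r,x,z))\,e_1,$$
and let $u(r,z)=\int k(r,z;s,y)y_1\d y$. Since $K1=S1=1$,
$$|\nabla u(r,z)-e_1|=\Big|\int\nabla_z(k-q)(r,z;s,y)(y_1-z_1)\d y\Big|\le E_1.$$
The equation $k=q+q\otimes\B k$ now gives
$$E_1\ge\partial_iu(t,x)-\delta_{i1}=\int_s^t\!\!\int|\partial_{x_i}q(t-r,x,z)|\,(F\wedge n)\,\partial_1u\,\d z\d r.$$
All integrals converge absolutely, because $b$ is bounded and $\alpha>1$. As $\partial_1u\ge1-E_1$, we obtain $N_F^-(\vv)\le dE_1/(1-E_1)$. This completes (2).

(d) \emph{Finiteness is not sufficient.} Let $d=1$. Take a smooth nondecreasing $f_n$ with $1_{[n+1,\infty)}\le f_n\le1_{[n,\infty)}$, and a large $\bar b\in\mathscr A$ with $K^{\bar b}_{1,0}f_n(0)>\frac12$. Finitely many applications of Lemma \ref{L} give $b_n\in\mathscr A$ with
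$$\mathscr N(b_n)\le2\Lambda+1,\qquad K^{b_n}_{1,0}f_n(0)>\tfrac12.$$
But $S_1f_n(0)\lesssim n^{-\alpha}$.

In any dimension put $F(t,x)=\sum_nb_n(t-3n,x_1)$. The integral of $|\nabla q(u,0,z)|$ over $z_2,\dots,z_d$ is $\lesssim\zeta(u,z_1)$, so $N_F^\pm(1)<\infty$. Along the drifts $b_n(t-3n,x_1)e_1$, the ratio $k/q$ is unbounded at $t-s=1$. By the Chapman--Kolmogorov equation, it cannot be uniformly bounded on $t-s\le\vv$ for any $\vv>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(V_j,U_j)$ satisfy (\ref{mod}) with $r=\ell_j:=2^{-j/\alpha}$, and put $\delta_j=2^{-j}g(2^{-j})$. Since $g$ is nonincreasing,
$$\sum_{j\ge m}\delta_j\le2\Omega(2^{-m}).$$
We take $\vv\le1$ with $\Omega(\vv)$ sufficiently small.

(a) \emph{The parametrix.} Put $V_r^s=V_j(r,\cdot)$ for $2^{-j-1}<r-s\le2^{-j}$. Then
$$\|V_r^s\|_*+\|c\|_\infty+(r-s)^{-1/\alpha}\|b_r-V_r^s\|_\infty\lesssim g(r-s).$$
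Let $\theta^s_{t,s}$, $J$ and $T^s_{t,s}$ be the flow, Jacobian and transport of $V^s$. The operator $Q_{t,s}=S_{t-s}T^s_{t,s}$ has kernel $k_0=q(t-s,x,\theta^s_{t,s}y)J(y)$. For $\gamma$ as in the theorem, (\ref{flow}) gives $\rho(\theta^s_{t,s}y,\gamma_t)\lesssim(t-s)^{1/\alpha}\Omega(t-s)$. Also $|\log J|\le\Omega(t-s)$. By (\ref{sub}) and symmetry,
\begin{equation}\label{k0}
\big|\log\{k_0(t,x;s,y)/q(t-s,x,\gamma_t)\}\big|\lesssim\Omega(t-s).
\end{equation}
For $s<r<t$ and $\theta=\theta^r_{t,r}$, a change of variables and (\ref{flow}) give
\begin{equation}\label{conv}
\begin{split}
\int k_0(t,x;r,z)k_0(r,z;s,y)\mu(\d z)&\asymp\int q(t-r,x,\theta z)q(r-s,\theta z,\theta\gamma_r)\mu(\d z)\\
&\asymp q(t-s,x,\theta\gamma_r)\asymp k_0(t,x;s,y).
\end{split}
\end{equation}
Now define
\begin{align*}
\Phi_{r,s}&=(\B_rS_{r-s}-S_{r-s}V_r^s)T^s_{r,s}\\
&=\big\{(b_r-V_r^s)S_{r-s}+c_rS_{r-s}-[S_{r-s},V_r^s]\big\}T^s_{r,s}.
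\end{align*}
By Proposition \ref{P2}, its kernel satisfies $|\Phi|\lesssim g(r-s)k_0$. So (\ref{conv}) gives $k_0\otimes|\Phi|\lesssim\Omega(t-s)k_0$. The series
\begin{equation}\label{ser}
k=k_0+\sum_{l\ge1}k_0\otimes\Phi^{\otimes l}
\end{equation}
therefore converges and solves $k=k_0+k\otimes\Phi$. By (\ref{k0}) it satisfies (\ref{A1}).

(b) \emph{Every heat kernel equals $(\ref{ser})$.} Let $K$ satisfy (\ref{def}). For bounded $h$ and $r>s$, applying (\ref{def}) to $S_{r-s}h$ gives
$$K_{t,r}S_{r-s}h=S_{t-s}h+\int_r^tK_{t,r'}\B_{r'}S_{r'-s}h\,\d r'.$$
Let $f\in C_b^1$ and $f_r=T^s_{r,s}f$. Use this identity at $r=s'>s$ with $h=f_{s'}$. Use it also at each $r\in(s',t)$ with $h=\partial_rf_r=V_r^sf_r$, and integrate in $r$. Adding the results, we get by Fubini's theorem
$$K_{t,s'}S_{s'-s}f_{s'}=Q_{t,s}f+\int_{s'}^tK_{t,r}\Phi_{r,s}f\,\d r.$$
As $s'\downarrow s$, $f_{s'}\to f$ uniformly. Also $K_{t,s'}S_{s'-s}f\to K_{t,s}f$, by (\ref{def}) and (\ref{lip}). Thus
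\begin{equation}\label{right}
K_{t,s}=Q_{t,s}+\int_s^tK_{t,r}\Phi_{r,s}\,\d r.
\end{equation}
The norm of $\Phi_{r,s}$ on bounded functions is $\lesssim g(r-s)$, and $\Omega(\vv)$ is small. So (\ref{right}) has only one uniformly bounded solution.

(c) \emph{Regular coefficients.} Suppose that $b,c$ are $C^1$ in $x$, with $\|b_r\|_*$ and $\|c_r\|_{C_b^1}$ bounded in $r$. In this step only, constants may depend on these bounds. Let $T$ be the transport of $b$. Define $K$ by Picard iteration of
$$K_{t,s}=T_{t,s}S_{t-s}+\int_s^tT_{t,r}\big([S_{t-r},b_r]+S_{t-r}c_r\big)K_{r,s}\,\d r.$$
The operators in the integrand are bounded and have kernels, by Proposition \ref{P2}. Let $f\in C_b^1$ and $\varphi_r=S_{r-s}f$. By (\ref{left}) with $h=0$ and $V=b$, the functions $\varphi_t$ and $K_{t,s}f-\int_s^tK_{t,r}\B_r\varphi_r\d r$ solve the same Volterra equation. They are therefore equal, which is (\ref{def}).

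Next we derive (\ref{right}) again with the choice $V^s=b$. Until the end of this step, $Q_{t,s}=S_{t-s}T_{t,s}$ and $\Phi_{r,s}=(c_rS_{r-s}-[S_{r-s},b_r])T_{r,s}$. By Proposition \ref{P3}(1), $\Phi_{r,s}$ is uniformly bounded on $C_b^\kappa$. Hence
$$u_t:=K_{t,s}f=Q_{t,s}f+\int_s^tQ_{t,r}\psi_r\d r,\qquad\psi_t=\Phi_{t,s}f+\int_s^t\Phi_{t,r}\psi_r\d r,$$
with $\psi_r$ bounded in $C_b^\kappa$. Since $1-\kappa<\alpha$, (\ref{lip}) shows that $u_t$ is bounded in $C_b^1$. For $h\in C_b^1$, the definition of $\Phi$ gives
$$Q_{t,r}h=S_{t-r}h+\int_r^tS_{t-r'}(\B_{r'}Q_{r',r}-\Phi_{r',r})h\,\d r'.$$
This extends to $h\in C_b^\kappa$ by approximating $h$ with $S_{1/n}h$. Inserting it in the formula for $u_t$, we obtain
\begin{equation}\label{mild}
u_t=S_{t-s}f+\int_s^tS_{t-r}\B_ru_r\,\d r.
\end{equation}

(d) \emph{A gradient bound depending only on $\omega$.} Keep $b,c,f,u$ as in (c), and let $Q$ be as in (a). For $\delta>0$ put $W_r=Q_{r,s}(|f|+\delta)\ge\delta$. By (a) and (b), $|u_r|\lesssim W_r$. By (c),
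$$A:=\sup_{s<r\le s+\vv}(r-s)^{1/\alpha}\big\||\nabla u_r|/W_r\big\|_\infty<\infty.$$
Fix $t\in(s,s+\vv]$ and let $\tau=(t-s)^{1/\alpha}$. Choose $m$ with $2^{-m}\le(t-s)/2<2^{1-m}$. For $j\ge m$ put $t_j=t-2^{-j}$, and let $T^j$ be the transport of $V_j$. For $t_j\le r\le r'\le t$, the function $W_r$ is a $\tau$-weight, and
$$|u_r|+\tau|\nabla u_r|\lesssim(1+A)W_r,\qquad T^j_{r',r}W_r\asymp W_{r'}.$$
The last relation holds because, by (\ref{flow}), the flows of $V_j$ and $V^s$ both stay within $O(\tau)$ of the integral curves of $-b$.

Define $G_j=S_{2^{-j}}T^j_{t,t_j}u_{t_j}$. Then $\tau|\nabla G_m|\lesssim W_t$, and $G_j\to u_t$ by (\ref{mild}). With $\sigma=2^{-j-1}$ we have the identity
$$G_{j+1}-G_j=S_\sigma(Y_1+Y_2+Y_3),$$
where
\begin{align*}
Y_1&=(T^{j+1}_{t,t_{j+1}}-T^j_{t,t_{j+1}})u_{t_{j+1}},\\
Y_2&=T^j_{t,t_{j+1}}\big(u_{t_{j+1}}-T^j_{t_{j+1},t_j}S_\sigma u_{t_j}\big),\\
Y_3&=(T^j_{t,t_j}S_\sigma-S_\sigma T^j_{t,t_j})u_{t_j}=-\int_{t_j}^tT^j_{t,r}[S_\sigma,V_j(r)]T^j_{r,t_j}u_{t_j}\d r.
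\end{align*}
By (\ref{mild}) and Proposition \ref{P4} with $V=V_j$, we can write $Y_2=Y_2'+Y_2''$, where
\begin{align*}
Y_2'&=\int_{t_j}^{t_{j+1}}T^j_{t,r}S_{t_{j+1}-r}\big\{\<b-V_j,\nabla u_r\>+(c-U_j)u_r\big\}\d r,\\
Y_2''&=\int_{t_j}^{t_{j+1}}T^j_{t,r}\big\{[S_{t_{j+1}-r},V_j(r)]u_r+S_{t_{j+1}-r}(U_ju_r)\big\}\d r.
\end{align*}
By (\ref{flow}), the two inverse flows in $Y_1$ differ by $O(2^{-j}\omega(\ell_j))=O(\ell_j\delta_j)$. Together with (\ref{mod}) this gives
$$|Y_1|+|Y_2'|\lesssim\ell_j\delta_j(1+A)W_t/\tau,$$
and applying $\nabla S_\sigma$ costs a factor $O(1/\ell_j)$. To the integrands of $Y_2''$ and $Y_3$ we apply Propositions \ref{P2} and \ref{P3}(2), noting that $2^{-j}(\|V_j\|_*+\|U_j\|_{C_b^1})\le\delta_j$. Altogether,
\begin{equation}\label{tel}
\tau|\nabla(G_{j+1}-G_j)|\lesssim\delta_j(1+A)W_t.
\end{equation}
Summing over $j\ge m$ and taking the supremum over $t$ yields $A\le C+C\Omega(\vv)(1+A)$. Thus $A\le2C+1$ for small $\vv$. Letting $\delta\to0$, we get
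\begin{equation}\label{grad}
|\nabla K_{t,s}f|\lesssim(t-s)^{-1/\alpha}Q_{t,s}|f|.
\end{equation}

(e) \emph{General coefficients.} The pair $(V_n,U_n)$ is regular. It satisfies (\ref{mod}) at $r=\ell_j$ with $3\omega$ in place of $\omega$ and with approximants $(V_{j\wedge n},U_{j\wedge n})$. So (a), (b) and (d) apply to it, uniformly in $n$. Denote the resulting objects by a superscript $n$.

Since $\alpha\le1$ and $\Omega(1)<\infty$, we have $\omega(0+)=0$. Thus $(V_n,U_n)\to(b,c)$ uniformly. The field $V^{s,n}_r$ equals $V^s_r$ for $r-s>2^{-n-1}$. By (\ref{flow}), it follows that $k_0^n\to k_0$ and $\Phi^n\to\Phi$ pointwise, and that $k_0^n\asymp k_0$ for $t-s\ge2^{-n}$.

Each term of (\ref{ser}) then converges, by induction on $l$. Indeed, in the last convolution the times within $\delta$ of $s$ or $t$ contribute $O(\Omega(\delta))$, uniformly in $n$, and dominated convergence applies to the other times. Hence $k^n\to k$, and (\ref{def}) passes to the limit.

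The same argument shows that $k$ is continuous. Here one uses that $k_0$ is continuous, and that $\Phi(r,z;s,y)$ is continuous in $(s,y)$ unless $r-s$ is a power of $2$. The composition rule follows from uniqueness, as in part (b) of the proof of Theorem \ref{T1}.

Let $f\in C_b^1$. For fixed $j$, dominated convergence gives $G_j^n\to G_j$ and $\nabla G_j^n\to\nabla G_j$. By (\ref{mild}) and (\ref{grad}), $G_j^n-u_t^n=O(2^{-j})$ uniformly in $n$. The bound (\ref{tel}) is also uniform in $n$. Therefore $u_t=K_{t,s}f$ is $C^1$, and $\nabla u_t^n\to\nabla u_t$. So (\ref{grad}) holds in the limit, and so does the mild equation from any time $r>s$ on.

By (\ref{grad}) and bounded pointwise approximation, these conclusions extend to $f\in C_b(M)$. Apply them to $k(t,\cdot;s,y)=K_{t,r}k(r,\cdot;s,y)$ with $s<r<t$. The choice $r=(s+t)/2$ and (\ref{conv}) give (\ref{A2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
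Let $b(x)=-\omega(|x|)x/(3|x|)$ and $b(0)=0$. Concavity of $\omega$ gives $|b(x)-b(y)|\le\omega(|x-y|)$. For $\omega(r)=r^{1-\alpha}$ such fields are the Hardy-type drifts studied in \cite{KMS}. Since $q(u,z):=q(u,z,0)$ is radially decreasing,
$$\<b(z),\nabla q(u,z)\>=\tfrac13\omega(|z|)|\nabla q(u,z)|\ge0.$$
Suppose that the two-sided bound holds, and fix a small $t$. Then $k\ge0$, and $k(t,0;0,\cdot)$ is bounded. As $b$ is bounded, $k(t,0;r,z)$ is also bounded below for $0<r\le t/2$ and $|z|\le1$. Take $f=q(\delta,\cdot)$, $s=0$ and $x=0$ in (\ref{def}). The left side stays bounded as $\delta\downarrow0$, so Fatou's lemma gives
$$\int_0^{t/2}\!\!\int_{|z|\le1}\omega(|z|)|\nabla q(r,z)|\,\d z\d r<\infty.$$
By scaling, the region $r^{1/\alpha}/2\le|z|\le r^{1/\alpha}$ contributes $\gtrsim g(r)$ to the inner integral. This contradicts $\Omega(1)=\infty$.
\end{proof}

\section{Some examples}

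\paragraph{Example 4.1.} Let $L=\Delta$ on a complete manifold with $\mathrm{Ric}\ge0$. Then (H) holds by the Bishop--Gromov theorem and the estimates of Li and Yau \cite{LY}. The Euclidean volume growth assumed in \cite[Example 4.1]{WZ} is not needed. If $b,c$ are bounded and $C^1$ in $x$ with bounded derivatives, then Theorem \ref{T3} applies with $\omega(r)=Cr$. Together with Theorem \ref{T1}, this gives both estimates for every $\alpha\in(0,2)$.

\paragraph{Example 4.2.} Let $L=\Delta$ on $\R^d$ or on a compact manifold, and let $\alpha\le1$. Suppose that $b,c$ are bounded, with spatial modulus of continuity $r^{1-\alpha}(\log\frac1r)^{-\beta}$ near $0$. Such coefficients need not be H\"older continuous of any order greater than $1-\alpha$. If $\beta>1$, Theorem \ref{T3} applies, and the relative error in (\ref{A1}) is $O(|\log(t-s)|^{1-\beta})$. If $0<\beta\le1$, Theorem \ref{T4} gives a counterexample on $\R^d$.

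\paragraph{Example 4.3.} Let $1<\alpha<2$ and
$$F(t,x)=\frac{(1-t)^{1/\alpha-1}}{|\log(1-t)|}\,1_{(1/2,1)}(t).$$
Treating the cases $1-s\le2\vv$ and $1-s>2\vv$ separately, one finds
$$\sup_s\int_s^{s+\vv}\frac{F(r)}{(r-s)^{1/\alpha}}\d r\lesssim\frac1{|\log\vv|}.$$
So $N_F^++N_F^0\to0$, and Theorem \ref{T1}(1) applies to every $b$ with $|b|\le F$. On the other hand, $\int^1F(r)(1-r)^{-1/\alpha}\d r=\infty$. Hence $F\notin\mathbb K_\alpha^{1,1}$, and on $\R^d$ we have $N_F^-=\infty$. The conditions in Theorem \ref{T2}(1) and (2) are therefore different.

\end{document}
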